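\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bdry}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Bands, Whitney towers and links in homology spheres]{Bands, Whitney towers and links in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~W.~Davis proved that every link in a homology sphere is Whitney tower concordant, to any prescribed height, to a link in $S^3$. We give a short proof by induction on the height. Outside a ball, a link can be arranged to run along the edges of bands, and a tower for the cores of the bands gives a tower one stage higher for the link. The argument needs neither relative Whitney towers nor the fundamental group of the complement of a surface. It also proves the analogous statement for gropes, which answers a question of Davis.
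\end{abstract}

\maketitle

\section{Introduction and statement of results}

Links in homology spheres are \emph{homology concordant} if their components cobound disjoint embedded annuli in a homology cobordism. In the smooth category, Levine \cite{Levine} found knots in the boundaries of contractible $4$-manifolds that are not homology concordant to any knot in $S^3$; see also \cite{HLL,Zhou}. Davis has conjectured that no such examples exist in the topological category. He supported this by showing that two filtrations of Cochran, Orr and Teichner \cite{COT} cannot detect one: first the solvable filtration \cite{Davis20}, and then the finer filtration by symmetric Whitney towers \cite{Davis25}. The purpose of this paper is to give a simpler proof of the second result. Definitions are in Section~\ref{sect:towers}.

\begin{theorem}[{Davis \cite[Theorem 1.2]{Davis25}}]\label{thm:main}
For every link $K$ in a homology sphere and every $h\ge1$, there is a link $J\subseteq S^3$ such that $K$ and $J$ are height $h$ Whitney tower concordant.
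\end{theorem}

The proof in \cite{Davis25} works in a simply connected homology cobordism $W$ to $S^3$. It first builds a tower $T$ out of the relative Whitney disks of Davis, Orson and Park \cite{DOP}. For each stage to avoid the earlier ones, the map $\pi_1(S^3\setminus T)\to\pi_1(W\setminus T)$ must be onto, and a separate argument restores this after every stage. A second induction, using the partial relative Whitney trick, turns the relative tower into a true one.

We use the same $W$, but add each new stage at the \emph{bottom} of the tower. The idea is easiest to see when $K$ is a knot, bounding a disk with bands. The disk lies in a ball, which can be carried across $W$ as a product. Suppose inductively that the cores of the bands can be carried to $S^3$ by immersed disks supporting a tower of height $h$. The bands travel with their cores and give a Seifert surface for a knot $J\subseteq S^3$. The two Seifert surfaces join up to an embedded surface from $K$ to $J$, on which half of a symplectic basis bounds the tower. Surgery on the other half gives an immersed annulus whose Whitney disks are copies of the old base disks. The height is now $h+1$.

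Davis asks in \cite[Section 1]{Davis25} whether Theorem~\ref{thm:main} holds for the grope filtration. The same induction shows that it does.

\begin{theorem}\label{thm:grope}
For every link $K$ in a homology sphere and every $h\ge1$, there is a link $J\subseteq S^3$ such that, in a simply connected homology cobordism, the components of $K$ and $J$ cobound disjoint framed symmetric gropes of height $h$ inducing the $0$-framings.
\end{theorem}

The ingredients have precedents, and our contribution is the induction that combines them. Lemma~\ref{lem:bands}, which finds the bands, is a form of a theorem of Smythe \cite{Smythe}. Davis uses that theorem, together with handle slides and a product ball, for the solvable filtration \cite[Sections 2 and 3]{Davis20}. Lemma~\ref{lem:surgery}, which raises the height, is a Whitney tower analogue of \cite[Theorem 8.9]{COT}, and its proof uses the basic move by which Schneiderman converts gropes to Whitney towers \cite{Schneiderman}. Parallel towers appear in \cite[Section 2.10.2]{ST}. That winding number zero satellites raise the height of gropes is known from \cite{CT,CHP}. All three of our lemmas are proved below.

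\subsection*{Outline of paper.}
Section~\ref{sect:towers} recalls Whitney towers and some standard moves. Section~\ref{sect:surgery} raises the height of a tower by surgery, and Section~\ref{sect:proof} proves Theorem~\ref{thm:main}. Section~\ref{sect:grope} proves Theorem~\ref{thm:grope} and is not needed for Theorem~\ref{thm:main}.

\section{Symmetric Whitney towers}\label{sect:towers}

Manifolds are oriented, immersions are generic, and $I=[0,1]$. Our constructions take place in smooth $4$-manifolds, and we round corners without comment. A Whitney disk is \emph{framed} if the normal vector field along its boundary that is tangent to one sheet and normal to the other extends over the disk as a nowhere zero normal field.

\begin{definition}[{\cite[Definition 7.7]{COT}, with heights as in \cite{Cha,Davis25}}]
A \emph{(symmetric Whitney) tower of height $h$} is a sequence $T_0,\dots,T_h$, where $T_0$ is an immersed surface and each $T_j$ with $j\geq 1$ is a collection of framed immersed Whitney disks. The disks of $T_j$ have disjoint boundaries, pair all the double points of $T_{j-1}$, and have interiors disjoint from $T_0\cup\dots\cup T_{j-1}$. We say that $T_0$ \emph{extends} to the tower.
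\end{definition}

\begin{definition}[{\cite[Section 2]{Davis25}}]\label{defn:concordance}
Links $K\subseteq Y$ and $J\subseteq Y'$ in homology spheres are \emph{height $h$ Whitney tower concordant} if the following exist:
\begin{itemize}
\item a topological homology cobordism $W$ from $Y$ to $Y'$ such that $\pi_1(Y)$ and $\pi_1(Y')$ both surject onto $\pi_1(W)$;
\item immersed annuli $A_i\subseteq W$ with $\bdry A_i=K_i\cup -J_i$, over which the $0$-framings of $K_i$ and $J_i$ extend, and whose union extends to a tower of height $h-1$.
\end{itemize}
\end{definition}

A \emph{cap} for a simple closed curve $a$ on an embedded surface $F$ is an immersed disk with boundary $a$ that leaves $F$ in a normal direction. Its interior may meet $F$. It is \emph{framed} if the normal field of $a$ in $F$ extends over it as a nowhere zero normal field. We use two elementary moves.
\begin{itemize}
\item \emph{Boundary twisting} \cite[Section 1.3]{FQ}. Any cap can be made framed by twisting it near a point of its boundary. The only new intersections are with $F$.
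\item \emph{Pushing down} \cite[Section 2.5]{FQ}. Suppose a surface $\Delta$ meets the interior of a cap or Whitney disk $D$, where $D=\Delta$ is allowed. A finger move of $\Delta$ along an arc in $D$ to $\bdry D$ trades the intersection point for two intersections with the surface to which $D$ is attached. Framings are unchanged.
\end{itemize}

\emph{Parallel copies} of an immersed disk are finitely many disjoint sections of its normal bundle, taken close to the zero section.

\begin{lemma}\label{lem:parallel}
Suppose a union $S$ of immersed disks extends to a tower $T$ of height $h$. Then any family of parallel copies of these disks, after adjustment away from its boundary, extends to a tower of height $h$ whose Whitney disks lie close to those of $T$.
\end{lemma}

\begin{proof}
We induct on $h$, the case $h=0$ being trivial. Let $D$ be a disk of $T_1$ with boundary arcs $\alpha$ and $\beta$, and prolong $D$, $\alpha$ and $\beta$ slightly to $\hat D$, $\hat\alpha$ and $\hat\beta$. As $D$ is framed, it has an immersed neighborhood $\hat D\times\R^2$ in which the two sheets of $S$ are $\hat\alpha\times\R\times\{0\}$ and $\hat\beta\times\{0\}\times\R$. Since arcs are contractible, we may move the copies of $S$ within the normal fibers so that here they are
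\[
\hat\alpha\times\R\times\{t\}\quad(t\in Q)\qquad\text{and}\qquad\hat\beta\times\{s\}\times\R\quad(s\in P)
\]
for finite sets $P,Q\subseteq\R$. The disks $D\times\{(s,t)\}$ are framed Whitney disks pairing the double points of these sheets. Their boundaries are disjoint, and their interiors miss the copies of $S$. They are parallel copies of $D$. Do this for every $D$, and apply the inductive hypothesis to the tower $T_1,\dots,T_h$.
\end{proof}

\section{Raising the height by surgery}\label{sect:surgery}

By a \emph{symplectic basis} of a surface $F$ we mean simple closed curves $a_k,b_k$ forming a basis of $H_1(F)$, disjoint except that each $a_k$ crosses $b_k$ once.

\begin{lemma}\label{lem:surgery}
Let $X$ be a simply connected $4$-manifold. Let $F\subseteq X$ be a properly embedded compact surface, each component of which has one boundary circle, with symplectic basis $\{a_k,b_k\}$. Suppose the $a_k$ have framed caps $C_k$ whose union extends to a tower $T$ of height $h$ meeting $F$ only in the $a_k$. Then $\bdry F$ bounds a union of immersed disks in $X$ that extends to a tower of height $h+1$.
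\end{lemma}

\begin{proof}
Since $X$ is simply connected, each $b_k$ has a cap $\Delta_k$. Choose it to leave $F$ in the direction opposite to $C_k$ at $a_k\cap b_k$, and frame it by boundary twisting away from this point. Push the intersections of $\Int\Delta_k$ with $T$ down, one stage at a time, until they become intersections with $F$. Push the double points of $\bigcup\Delta_k$ down to $F$ too. The $\Delta_k$ are now disjoint embedded framed caps whose interiors miss $T$.

Use the framing to thicken $\Delta_k$ to $\Delta_k\times[-1,1]$. This meets $F$ in the annulus $b_k\times[-1,1]$ and in an arc $\{x\}\times[-1,1]$ for each $x\in F\cap\Int\Delta_k$. Replace each annulus with the two disks $\Delta_k\times\{\pm1\}$. The result is a union $A$ of immersed disks bounded by $\bdry F$. Its double points are the pairs $(x,\pm1)$, and the two points of a pair have opposite signs.

Choose disjoint arcs $\gamma_x\subseteq\Delta_k$ joining the points $x$ to points $y_x\in b_k$ near $a_k$. Since $C_k$ is framed, it has parallel copies $C_x$ bounded by the parallels of $a_k$ in $F$ through the points $y_x$. Glue a rectangle to each of them along $\{y_x\}\times[-1,1]$, to form the disk
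\[
D_x=C_x\cup(\gamma_x\times[-1,1]).
\]
Its boundary consists of two arcs in $A$ from $(x,1)$ to $(x,-1)$. The first is $\{x\}\times[-1,1]$. The second runs along $\gamma_x\times\{1\}$, around $\bdry C_x$, and back along $\gamma_x\times\{-1\}$. The disks $D_x$ have disjoint boundaries, and their interiors miss $A$.

The nowhere zero normal field of $C_x$ that is tangent to $F$ along $\bdry C_x$ continues over the rectangle as the normal field of $\gamma_x$ in $\Delta_k$. It is normal to $A$ along the first arc and tangent to $A$ along the second. So $D_x$ is a framed Whitney disk pairing the points $(x,\pm1)$.

The rectangles contribute no double points to $\bigcup D_x$. By Lemma~\ref{lem:parallel} we may take $\bigcup C_x$ to extend to a tower of height $h$. Its Whitney disks lie close to those of $T$, so they miss $A$ and the rectangles. Together with $A$ and the $D_x$, they form a tower of height $h+1$.
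\end{proof}

\section{Tangles and bands: The proof of Theorem~\ref{thm:main}}\label{sect:proof}

Fix a homology sphere $Y$. As in \cite{Davis25}, we use two facts about topological $4$-manifolds: $Y$ bounds a contractible one \cite[Corollary 9.3C]{FQ}, and a connected one has a smooth structure in the complement of a point \cite[Theorem 8.2]{FQ}. Deleting an open ball from the contractible manifold gives a simply connected homology cobordism $W$ from $Y$ to $S^3$. We work in a smoothing of $W\setminus\{p\}$ for an interior point $p$.

Choose an arc from $Y$ to $S^3$ with tubular neighborhood $\R^3\times I$, where $\R^3=\R^3\times\{0\}$ lies in $Y$. Let $B_r\subseteq\R^3$ be the closed ball of radius $r>0$, and put
\[
Y_r=Y\setminus\Int B_r,\qquad X_r=W\setminus\bigl(\{p\}\cup(\Int B_r\times I)\bigr).
\]
By general position, $X_r$ is simply connected.

A \emph{tangle} in $Y_r$ is a finite union $\sigma$ of disjoint, properly embedded, oriented arcs. A \emph{completion} of $\sigma$ is a link $\sigma\cup(\bdry\sigma\times I)\cup\sigma'$ in $\bdry X_r$, where $\sigma'$ is a tangle in $S^3\setminus(\Int B_r\times\{1\})$ that joins the endpoints in the same pairs as $\sigma$ does.

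\begin{lemma}\label{lem:bands}
Let $\sigma$ be a tangle in $Y_r$. After an isotopy of $\sigma$ fixing its endpoints, there is a tangle $\rho=\bigcup\rho_k$ in $Y_{r+1}$, with disjoint bands $\rho_k\times[-1,1]\subseteq Y_{r+1}$, such that
\[
\sigma\cap Y_{r+1}=\bigcup_k\rho_k\times\{\pm1\}.
\]
Moreover, the two edges $\rho_k\times\{\pm1\}$ of each band lie in the same arc of $\sigma$ and run in opposite directions.
\end{lemma}

\begin{proof}
Take a handle decomposition of $Y$ whose only $0$-handle is $B_{r+1}$, and let $H$ be the union of the $0$- and $1$-handles. Generically $\sigma$ misses the cocores of the other handles, so we may isotope it into $H$. Counting passages over the $1$-handles with sign assigns to each arc of $\sigma$ a class in $H_1(H)$. Sliding an arc over a $2$-handle is an isotopy in $Y_r$ that adds or subtracts, as we choose, the class of the attaching circle. These classes generate $H_1(H)$, because $H_1(Y)=0$. So after slides every arc has class zero.

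Now isotope $\sigma$ to meet each $1$-handle $D^2\times[0,1]$ in a product $P\times[0,1]$. The points of $P$ on any one arc of $\sigma$ have signs summing to zero. We can therefore pair up $P$ by disjoint arcs in $D^2$, each joining points of opposite sign on the same arc of $\sigma$. The products of these arcs with $[0,1]$ are the bands.
\end{proof}

\begin{proposition}\label{prop:tangle}
For all $h\ge0$ and $r>0$, every tangle in $Y_r$ has a completion bounding a union of immersed disks in $X_r$ that extends to a tower of height $h$.
\end{proposition}

\begin{proof}
For $h=0$ any completion will do, as $X_r$ is simply connected. Assume the statement for $h$, and let $\sigma$ be a tangle in $Y_r$. Isotopies of $Y_r$ fixing the boundary extend over a collar to $X_r$, so we may suppose that $\sigma$ is as in Lemma~\ref{lem:bands}. By induction, a completion of $\rho$ bounds immersed disks $R_k\subseteq X_{r+1}$ whose union extends to a tower of height $h$.

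The band around $\rho_k$, together with the products of its two ends with $I$, determines a normal field of $R_k$ along an arc of $\bdry R_k$. Extend this field over $R_k$ without zeros. Use it to thicken $R_k$ to $R_k\times[-1,1]$, narrowing the bands if necessary. Then
\begin{equation}\label{eq:S}
S=\bigl((\sigma\cap B_{r+1})\times I\bigr)\cup\bigcup_k R_k\times\{\pm1\}
\end{equation}
is an immersed copy of $\sigma\times I$ in $X_r$, and $\bdry S$ is a completion of $\sigma$.

Let $C_k$ be $R_k$ with a thin boundary collar removed, so that $\Int C_k$ still contains all the double points and Whitney arcs on $R_k$. For each $k$, delete the two disks $C_k\times\{\pm1\}$ from $S$ and insert the annulus $\bdry C_k\times[-1,1]$. The resulting surface $F$ is embedded, and $\bdry F=\bdry S$.

By Lemma~\ref{lem:bands}, the two deleted disks lie in the same component of $S$ and are oppositely oriented. So $F$ consists of disks with orientable handles added, and the curves $a_k=\bdry C_k$ are half of a symplectic basis. The normal field chosen above shows that $C_k$ is a framed cap for $a_k$. The union of the $C_k$ extends to a tower of height $h$ meeting $F$ only in the $a_k$. Lemma~\ref{lem:surgery}, applied in $X_r$, now gives the statement for $h+1$.
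\end{proof}

\begin{mainthm}
For every link $K$ in a homology sphere and every $h\ge1$, there is a link $J\subseteq S^3$ such that $K$ and $J$ are height $h$ Whitney tower concordant.
\end{mainthm}

\begin{proof}
Isotope $K\subseteq Y$ so that each component meets $B_1$ in a single arc. By Proposition~\ref{prop:tangle}, the tangle $K\cap Y_1$ has a completion bounding immersed disks in $X_1$ that extend to a tower of height $h$. Glue the strips $(K\cap B_1)\times I$ to these disks. This gives immersed annuli $A_i\subseteq W$ from the components of $K$ to those of a link $J\subseteq S^3$. The strips miss the Whitney disks, so $\bigcup A_i$ extends to a tower of height $h$, and hence to one of height $h-1$. The condition on fundamental groups holds because $W$ is simply connected.

The framings are checked by the same count as in \cite{Davis25}. Extend the $0$-framing of $K_i$ over $A_i$, and let $f$ be the framing induced on $J_i$. Close up $A_i$ with Seifert surfaces for $K_i$ and $J_i$, pushed into collars attached to $W$. The closed surface has normal Euler number $\pm f$. Its double points are paired by Whitney disks, since $h\ge1$, so its homological self-intersection is also $\pm f$. As $H_2(W)=0$, we get $f=0$.
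\end{proof}

\section{Grope concordance}\label{sect:grope}

A \emph{symmetric grope of height $1$} is a compact connected surface, called the base. A grope of height $h+1$ is obtained from one of height $h$ by attaching a surface with one boundary circle to each curve in a symplectic basis of the top stage. An embedded grope is \emph{framed} if it has a neighborhood $N\times[-1,1]$, where $N$ is a neighborhood of the standard model of the grope in $\R^3$. See \cite[Chapter 2]{FQ} and \cite[Definition 2.14]{Cha}.

\begin{proof}[Proof of Theorem~\ref{thm:grope}]
We show by induction on $h\ge1$ that every tangle $\sigma$ in every $Y_r$ has a completion bounding disjoint framed gropes of height $h$ in $X_r$. For $h=1$, take the surface $F$ from the proof of Proposition~\ref{prop:tangle}.

For the inductive step, put $\sigma$ in the form of Lemma~\ref{lem:bands}. A completion of $\rho$ bounds disjoint framed gropes $G_k\subseteq X_{r+1}$ of height $h$. Since $X_{r+1}$ is simply connected, we can cap a symplectic basis of the top stage. After boundary twisting and pushing down, the caps are framed, embedded and disjoint, and their interiors meet the gropes only in the bases.

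Rotate the framing of the base of $G_k$ near its boundary to agree with the band along $\rho_k\cup(\bdry\rho_k\times I)$. Then form the union \eqref{eq:S}, with two parallel copies of the capped grope $G_k$ in place of $R_k\times\{\pm1\}$. We obtain disjoint framed gropes of height $h$, bounded by a completion of $\sigma$, with disjoint embedded framed caps.

The two copies of the base of $G_k$ lie in the same new base and are oppositely oriented. So the intersections of each new cap with each new base come in pairs of opposite sign. The complement of a symplectic basis in a base is connected, so we can join these pairs by disjoint arcs in the bases that avoid the higher stages. Tube the caps along these arcs. They become disjoint embedded oriented surfaces meeting the gropes only along their boundaries. They are still framed, because the relative Euler number of an embedded surface depends only on its homology class relative to the boundary. The gropes now have height $h+1$, which completes the induction.

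Finally, apply this to $K\cap Y_1$ and glue on $(K\cap B_1)\times I$, as in the proof of Theorem~\ref{thm:main}. Extend the framings over these strips, twisting so that they restrict to the $0$-framing of $K$. The bases are embedded, so the count at the end of that proof shows that the framings also restrict to the $0$-framing of $J$.
\end{proof}

\end{document}
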